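\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\Gamma}
\newcommand{\X}{\mathcal X}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Embedding graphic arrangement groups]{A short proof of the embedding theorem for graphic arrangement groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graphic arrangement group $P_\g$ of a finite simple graph $\g$ maps, by deletion of strands, to the product of the pure braid groups on the maximal cliques of $\g$. Cohen and Falk proved that this map is injective when $\g$ is $K_4$-free, and more generally when no two 4-cliques share a triangle. We give a short proof, with no commutator calculus, that it is injective for every graph. Hence all graphic arrangement groups are linear and residually torsion-free nilpotent. We also describe the image, and use it to find the homological finiteness type of $P_\g$ when $\g$ is $K_4$-free.
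\end{abstract}

\keywords{pure braid group, graphic arrangement, retraction, homological finiteness type}
\subjclass[2020]{20F36, 32S22, 52C35, 20E26}

\maketitle

\section{Introduction}\label{intro}

Fix a simple graph $\g$ on $V=\{1,\dots,n\}$, with edge set $E_\g$. The space
\[
U_\g=\{x\in\C^n \mid x_i\neq x_j \text{ whenever } \{i,j\}\in E_\g\}
\]
is the complement of the graphic arrangement of $\g$, and $P_\g=\pi_1(U_\g)$ is called the \emph{graphic arrangement group}, or \emph{graphic pure braid group}. The complete graph gives the pure braid group $P_n$. Any other $P_\g$ arises from $P_n$ by killing the Artin generators $a_{ij}$ indexed by the non-edges of $\g$.

A \emph{clique} is a set of pairwise adjacent vertices, and $\g$ is \emph{$K_4$-free} if its cliques have at most three elements. Forgetting the strands outside a clique $X$ defines a homomorphism $\rho_X$ from $P_\g$ onto the pure braid group $P_X\cong P_{|X|}$. With $\X$ the set of maximal cliques, these homomorphisms are the components of a map
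\[
\rho_\X\colon P_\g\longrightarrow\prod_{X\in\X}P_X .
\]

The main theorem of Cohen and Falk \cite[Thm.~5.5]{CF} states that $\rho_\X$ is injective when $\g$ is $K_4$-free, so that $P_\g$ embeds in a product of free groups. They extend the injectivity to graphs in which no two 4-cliques share a triangle \cite[Thm.~5.9]{CF}, treat graphs with at most six vertices by separate arguments, and ask for which graphs it holds \cite[Problem~5.13]{CF}. Their proof rests on joint work with Randell \cite{CFR20}. That paper extends Stanford's commutator collection argument \cite{St99} to show that the kernel of such a product map is generated by iterated commutators, and derives a criterion for these to vanish. The restrictions on $\g$ enter when the criterion is checked. Earlier, Chapoton and Polo \cite{CP03} had used fibrations to show that, for chordal $\g$, the group $P_\g$ is the limit of the pure braid groups of its cliques. Related results on holonomy Lie algebras are due to Lima-Filho and Schenck \cite{LS09}.

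We prove that \emph{$\rho_\X$ is injective for every graph $\g$} (Theorem~\ref{main}). The reason is as follows. An element of $P_\g$ that dies when strand $v$ is deleted is a word in the generators $a_{vj}$, with $j$ adjacent to $v$. If $u$ is another vertex, not adjacent to $v$, then this word does not involve $u$, and deleting strand $u$ leaves it unchanged. So a nontrivial element survives at least one of the two deletions, and one can go on deleting strands until those that remain form a clique.

The proof uses only Artin's presentation of $P_n$ and the normality of $\langle a_{1n},\dots,a_{n-1,n}\rangle$ in $P_n$. It needs no result of \cite{CF} or \cite{CFR20}, and it does not distinguish cliques by size.

Section~\ref{purebraid} contains two standard facts about pure braids, with proofs. In Section~\ref{pure} we prove the embedding theorem, list its consequences, and identify the image of $\rho_\X$. Section~\ref{finiteness} is an application: we compute the finiteness type of $P_\g$ for $K_4$-free $\g$, correcting the value stated in \cite{CF}.

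\section{Braids and pure braids}\label{purebraid}

The braid group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject to the relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and, for $|i-j|\geq2$, $\sigma_i\sigma_j=\sigma_j\sigma_i$. Its normal subgroup $P_n$ is generated by the braids
\begin{equation}\label{gens}
a_{ij}=a_{ji}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad i<j.
\end{equation}
We quote two classical results of Artin; see \cite[Ch.~1]{Bi75}. First, the subgroup $\langle a_{1n},\dots,a_{n-1,n}\rangle$ is normal in $P_n$, being the kernel of the map that forgets the last strand. Second, $P_n$ has defining relations
\begin{equation}\label{rels}
a_{rs}^{-1}\,a_{ij}\,a_{rs}=w\,a_{ij}\,w^{-1}\qquad (r<s<j,\ \ i<j),
\end{equation}
where
\[
w=\begin{cases}
a_{rj} & \text{if } i=s,\\
a_{rj}a_{sj} & \text{if } i=r,\\
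a_{rj}a_{sj}a_{rj}^{-1}a_{sj}^{-1} & \text{if } r<i<s,\\
1 & \text{otherwise.}
\end{cases}
\]
The next two lemmas are well known; both are contained in \cite[Prop.~1.1]{St99}.

\begin{lemma}\label{retr}
For every $X\subseteq V$, the substitution
\[
\phi_X(a_{ij})=\begin{cases}a_{ij}&\text{if } \{i,j\}\subseteq X,\\ 1&\text{otherwise}\end{cases}
\]
defines an endomorphism of $P_n$.
\end{lemma}

\begin{proof}
Apply the substitution to a relation \eqref{rels}. If $i,j,r,s\in X$, the relation is unchanged. If $\{i,j\}\not\subseteq X$, both sides become $1$. If $\{i,j\}\subseteq X$ and $\{r,s\}\not\subseteq X$, then $w$ becomes $a_{ij}$ when $i=r$ and $1$ otherwise, so both sides become $a_{ij}$.
\end{proof}

\begin{lemma}\label{normal}
For every $v\in V$, the subgroup $Q_v=\langle a_{vj}\mid j\neq v\rangle$ is normal in $P_n$.
\end{lemma}

\begin{proof}
Since $Q_n$ is normal in $P_n$ and $P_n$ is normal in $B_n$, it suffices to show that $\sigma_vQ_v\sigma_v^{-1}=Q_{v+1}$ for $v<n$. Conjugation by $\sigma_v$ fixes $a_{v,v+1}=\sigma_v^2$. For $j<v$ it carries $a_{jv}$ to $a_{j,v+1}$, by \eqref{gens}. For $j>v+1$, the (possibly empty) product $\tau=\sigma_{j-1}\cdots\sigma_{v+2}$ commutes with $\sigma_v$, and the braid relation gives
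\[
\sigma_va_{vj}\sigma_v^{-1}
=\tau(\sigma_v\sigma_{v+1})\sigma_v^2(\sigma_v\sigma_{v+1})^{-1}\tau^{-1}
=\tau\sigma_{v+1}^2\tau^{-1}=a_{v+1,j}.\qedhere
\]
\end{proof}

\section{Graphic pure braid groups}\label{pure}

We work with the algebraic definitions used in \cite{CF}, which agree with those of the Introduction by van Kampen's theorem. Double brackets denote normal closure.

\begin{dfn}
Set $P_\g=P_n/\langle\langle a_{ij}\mid \{i,j\}\notin E_\g\rangle\rangle$, and keep the name $a_{ij}$ for the image of $a_{ij}$ in $P_\g$. For $X\subseteq V$, the \emph{deletion map} is the quotient map
\[
\rho_X\colon P_\g\longrightarrow P_\g/\langle\langle a_{ij}\mid\{i,j\}\not\subseteq X\rangle\rangle .
\]
\end{dfn}

When $X$ is a clique, the target of $\rho_X$ is the pure braid group $P_X$: by the proof of Lemma~\ref{retr}, the relations that survive are those of \eqref{rels} with all indices in $X$.

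The endomorphism $\phi_X$ sends each generator to itself or to $1$. It therefore descends to an endomorphism of $P_\g$, and from now on $\phi_X$ denotes the latter. Evaluating on generators shows that $\phi_V$ is the identity and that
\begin{equation}\label{compose}
\phi_X\circ\phi_Y=\phi_{X\cap Y}\qquad\text{for all } X,Y\subseteq V.
\end{equation}
Moreover $\phi_X$ kills the normal generators of $\ker\rho_X$, and $\rho_X\circ\phi_X=\rho_X$. Hence
\begin{equation}\label{kernel}
\ker\phi_X=\ker\rho_X=\langle\langle a_{ij}\mid\{i,j\}\not\subseteq X\rangle\rangle .
\end{equation}

\begin{lemma}\label{key}
Let $u$ and $v$ be distinct non-adjacent vertices, and let $h\in P_\g$. If $\phi_{V\setminus\{v\}}(h)=1$, then $\phi_{V\setminus\{u\}}(h)=h$.
\end{lemma}

\begin{proof}
By \eqref{kernel}, $h$ lies in the normal closure of the elements $a_{vj}$, $j\neq v$. The subgroup of $P_\g$ that these elements generate is the image of $Q_v$, so it is already normal by Lemma~\ref{normal}. Since $a_{vu}=1$ in $P_\g$, it follows that $h$ is a word in the $a_{vj}$ with $j\neq u,v$. Each of these is fixed by $\phi_{V\setminus\{u\}}$.
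\end{proof}

\begin{thm}\label{main}
For every finite simple graph $\g$, with set of maximal cliques $\X$, the homomorphism
\[
\rho_\X\colon P_\g\longrightarrow\prod_{X\in\X}P_X
\]
is injective.
\end{thm}

\begin{proof}
Let $g\in P_\g$ be nontrivial. Choose $Y\subseteq V$ minimal such that $h=\phi_Y(g)\neq1$. By \eqref{compose} and minimality,
\[
\phi_{V\setminus\{v\}}(h)=\phi_{Y\setminus\{v\}}(g)=1\qquad\text{for every } v\in Y.
\]
If $Y$ contained distinct non-adjacent vertices $u$ and $v$, Lemma~\ref{key} would give $h=\phi_{V\setminus\{u\}}(h)=1$. So $Y$ is a clique, and lies in some $X\in\X$. Then $\phi_Y(\phi_X(g))=h\neq1$. Thus $\phi_X(g)\neq 1$, and $\rho_X(g)\neq1$ by \eqref{kernel}.
\end{proof}

This contains Theorems 5.5 and 5.9 of \cite{CF}, and settles both parts of Problem~5.13 there. The consequences below are derived as in Corollaries 5.6 and 5.10 of that paper.

\begin{cor}\label{props}
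Let $\g$ be a finite simple graph.
\begin{enumerate}
\item The group $P_\g$ is torsion-free, residually torsion-free nilpotent, linear, residually finite, and of finite cohomological dimension.
\item If $\g$ is $K_4$-free, then $P_\g$ embeds in a finite product of finitely generated free groups. In particular it is residually free, and it acts freely and properly on a CAT(0) cube complex.
\end{enumerate}
\end{cor}

\begin{proof}
A pure braid group is an iterated semidirect product of free groups, so it has finite cohomological dimension and is torsion-free. It is residually torsion-free nilpotent \cite{FR88}. It is linear \cite{Big01,Kr02} and finitely generated, hence residually finite. All these properties pass to finite products and to subgroups, so Theorem~\ref{main} gives (1). In case (2), each $P_X$ is isomorphic to $1$, $\Z$ or $F_2\times\Z$, and a finite product of finitely generated free groups acts freely and properly on a product of trees.
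\end{proof}

The endomorphisms $\phi_X$ also determine the image of $\rho_\X$. For a clique $X$, use \eqref{kernel} to identify $P_X$ with the subgroup $\phi_X(P_\g)$ of $P_\g$, and $\rho_X$ with $\phi_X$.

\begin{prop}\label{image}
A tuple $(g_X)\in\prod_{X\in\X}P_X$ lies in the image of $\rho_\X$ if and only if $\phi_{X\cap Y}(g_X)=\phi_{X\cap Y}(g_Y)$ for all $X,Y\in\X$.
\end{prop}

\begin{proof}
The condition is necessary by \eqref{compose}. Assuming it, we match the coordinates one at a time. Suppose that $g\in P_\g$ satisfies $\phi_Y(g)=g_Y$ for all $Y$ in some (possibly empty) subset $\X'$ of $\X$. Let $X\in\X\setminus\X'$, and put $b=\phi_X(g)^{-1}g_X\in P_X$. Then $\phi_X(gb)=g_X$, while for $Y\in\X'$ we have
\[
\phi_Y(b)=\phi_{X\cap Y}(b)=\phi_{X\cap Y}(g_Y)^{-1}\phi_{X\cap Y}(g_X)=1.
\]
So $gb$ has the required coordinates on $\X'\cup\{X\}$.
\end{proof}

Together, Theorem~\ref{main} and Proposition~\ref{image} say that $P_\g$ is the inverse limit of the groups $P_X$ over the poset of cliques. For chordal graphs this is the theorem of Chapoton and Polo \cite{CP03}. A description of $P_\g$ as a limit, for general $\g$, is mentioned without proof in \cite[Remark~4.11]{CF}.

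\section{Homological finiteness type}\label{finiteness}

A group has type $F_d$ if it admits a classifying space with finite $d$-skeleton. It has type $FP_d$ if the trivial module $\Z$ has a projective resolution that is finitely generated through degree $d$. We follow the strategy of \cite{CFR20,CF}, which reads off these properties from an embedding in a product of free groups, by means of an incidence graph. The outside input is Meinert's computation of the $\Sigma$-invariants of such products, combined with the Bieri--Renz criterion. We need only the following case.

\begin{thm}[\cite{Me94,BR88}]\label{meinert}
Let $G=G_1\times\dots\times G_m\times A$, where each $G_i$ is free of rank two and $A$ is free abelian of finite rank. Let $N$ be a subgroup containing $[G,G]$, and let $d\geq1$. The following are equivalent:
\begin{enumerate}
\item $N$ is of type $F_d$;
\item $N$ is of type $FP_d$;
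\item every nonzero homomorphism $G\to\R$ that vanishes on $N$ and on $A$ is nonzero on more than $d$ of the factors $G_i$.
\end{enumerate}
\end{thm}

Let $\Lambda_\g$ be the bipartite graph on $E_\g\sqcup\X$ with an arc from $e$ to $X$ whenever $e\subseteq X$. Cycles in $\Lambda_\g$ are taken without regard to orientation. A maximal clique with fewer than three vertices has degree at most one in $\Lambda_\g$, so it lies on no cycle.

\begin{thm}\label{type}
Let $\g$ be a $K_4$-free graph.
\begin{enumerate}
\item If $\Lambda_\g$ is a forest, then $P_\g$ is of type $F_d$ for all $d$.
\item If a shortest cycle of $\Lambda_\g$ has length $2k$, then $P_\g$ is of type $F_{k-1}$ but not of type $FP_k$.
\end{enumerate}
\end{thm}

\begin{proof}
For a 3-clique $X=\{i<j<l\}$, the group $P_X$ is the direct product of the free group $\langle a_{il},a_{jl}\rangle$ and the center $\langle a_{ij}a_{il}a_{jl}\rangle$. So $G=\prod_{X\in\X}P_X$ has the form required in Theorem~\ref{meinert}, with one factor $G_i$ for each 3-clique and with $A$ the center of $G$. By Theorem~\ref{main}, $P_\g$ is isomorphic to $N=\rho_\X(P_\g)$. Distinct $X,Y\in\X$ share at most two vertices, so $P_{X\cap Y}$ is abelian, and Proposition~\ref{image} gives $[G,G]\subseteq N$.

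The abelianization of $P_X$ is free abelian on the generators $a_e$, for edges $e\subseteq X$. A homomorphism $\chi\colon G\to\R$ is therefore an arbitrary assignment of real numbers $c(e,X)$ to the arcs of $\Lambda_\g$, where $c(e,X)$ is the value of $\chi$ on $a_e\in P_X$. It vanishes on $N$ exactly when $\sum_Xc(e,X)=0$ for every $e$, and on $A$ exactly when $\sum_ec(e,X)=0$ for every $X$. Together these conditions say that $c\in H_1(\Lambda_\g;\R)$. For such a $c$, the homomorphism $\chi$ is nonzero on the rank-two factor belonging to a 3-clique $X$ exactly when the support of $c$ passes through $X$.

If $\Lambda_\g$ is a forest, then $H_1(\Lambda_\g;\R)=0$. Otherwise the support of each nonzero $c\in H_1(\Lambda_\g;\R)$ contains a cycle, so it passes through at least $k$ of the 3-cliques, and the class of a shortest cycle passes through exactly $k$. Both statements now follow from Theorem~\ref{meinert}.
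\end{proof}

The same conclusions hold for the graphic braid group $B_\g$ of \cite[Section~7]{CF}, which contains $P_\g$ with finite index.

In \cite[Cor.~6.5]{CF}, conclusion (2) is stated with the total number $m$ of 3-cliques in place of $k$. The hypotheses there are that $\g$ is connected, that its maximal cliques all have three vertices, and that $\Lambda_\g$ has a cycle and no isthmus. The two values agree when a shortest cycle visits every 3-clique, as for a wheel with at least four spokes, but they can differ under those hypotheses.

\begin{ex}
Let $\g$ be the 1-skeleton of the octahedron. Its maximal cliques are its $m=8$ triangles, and $\Lambda_\g$ is the barycentric subdivision of the 1-skeleton of the cube, which has no isthmus. Here $k=4$, so $P_\g$ is of type $F_3$ and not of type $FP_4$. In particular it is not of type $FP_{m-1}$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BR88}
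R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem{Big01}
S.~Bigelow, \emph{Braid groups are linear}, J. Amer. Math. Soc. \textbf{14} (2001), 471--486.

\bibitem{Bi75}
J.~Birman, \emph{Braids, links, and mapping class groups}, Annals of Mathematics Studies, no.~82, Princeton University Press, 1975.

\bibitem{CP03}
F.~Chapoton and P.~Polo, \emph{Arrangements associated to chordal graphs and limits of colored braid groups}, 2003, \texttt{arXiv:math/0303283}.

\bibitem{CF}
D.~Cohen and M.~Falk, \emph{On graphic arrangement groups}, Adv. in Appl. Math. (2021), \texttt{arXiv:1908.07664}. Statements and numbering are cited from the arXiv version.

\bibitem{CFR20}
D.~Cohen, M.~Falk, and R.~Randell, \emph{Discriminantal bundles, arrangement groups, and subdirect products of free groups}, Eur. J. Math. \textbf{6} (2020), \texttt{arXiv:1008.0417}.

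\bibitem{FR88}
M.~Falk and R.~Randell, \emph{Pure braid groups and products of free groups}, Contemp. Math., vol.~78, Amer. Math. Soc., 1988, pp.~217--228.

\bibitem{Kr02}
D.~Krammer, \emph{Braid groups are linear}, Ann. of Math. (2) \textbf{155} (2002), 131--156.

\bibitem{LS09}
P.~Lima-Filho and H.~Schenck, \emph{Holonomy Lie algebras and the LCS formula for subarrangements of $A_n$}, Int. Math. Res. Not. IMRN (2009), no.~8, 1421--1432.

\bibitem{Me94}
H.~Meinert, \emph{The geometric invariants of direct products of virtually free groups}, Comment. Math. Helv. \textbf{69} (1994), 39--48.

\bibitem{St99}
T.~Stanford, \emph{Brunnian braids and some of their generalizations}, 1999, \texttt{arXiv:math/9907072}.

\end{thebibliography}

\end{document}
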